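\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,titlesec}

\newcommand{\secord}{\ifcase\value{section}Noughth\or First\or Second\or Third\fi}
\titleformat{\section}[display]{\centering\scshape}{\small Section the \secord.}{0pt}{}
\renewcommand{\thesubsection}{\S\arabic{subsection}}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{1ex}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{introinner}{Theorem \introname}
\newenvironment{inttheorem}[1]{\def\introname{#1}\begin{introinner}}{\end{introinner}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Laby}{\mathfrak{Laby}}
\newcommand{\MSet}{\mathfrak{MSet}}
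\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\Large\bfseries RECOGNISING \\ STRICT POLYNOMIAL FUNCTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}\small\itshape
\dots\ facilis descensus Averno \dots\\
sed revocare gradum superasque evadere ad auras,\\
hoc opus, hic labor est.\\[.5ex]
\upshape Vergilius, \emph{Aeneis} VI
\end{flushright}

\renewcommand{\abstractname}{\mdseries\scshape Argument}
\begin{abstract}\noindent
We ask when a functor on free modules can be made a homogeneous strict polynomial
functor of degree $n$. Over every commutative ring, all such structures occur as direct
summands of one canonical functor. For functors of finite type, they are classified by a
system of linear equations in natural numbers. This removes the hypotheses from Xantcha's
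Polynomial Functor Theorem and solves the extension problem in which that theorem ends.

For finite functors the structure is unique up to isomorphism exactly in the degrees
$n\leq 2q+1$, where $q$ is the least order of a residue field. For torsion-free numerical
functors, existence is decided by diagonalising one operator. In general there is no
efficient criterion unless $\mathrm P=\mathrm{NP}$: over $\Z$, the problem is NP-complete
in degree $20$.

\medskip\noindent
\textsc{2020 Mathematics Subject Classification.}
Primary: 18A25. Secondary: 16D90, 20G43, 20C20, 68Q17.
\end{abstract}

\bigskip

\noindent
To be polynomial, in the sense of Eilenberg and Mac Lane \cite{EM}, is a property of a
functor. To be strict polynomial, in the sense of Friedlander and Suslin \cite{FS}, is a
structure. Both notions have combinatorial models. Baues, Dreckmann, Franjou and Pirashvili
\cite{BDFP} described polynomial functors over $\Z$ by surjections, Ekedahl and Salomonsson
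\cite{ES} described strict polynomial functors by multi-sets, and Xantcha \cite{Laby}
described arbitrary module functors by mazes.

Xantcha also compared the two sides. His \emph{Polynomial Functor Theorem} concerns a
quasi-homogeneous functor over a binomial ring. It identifies the homogeneous structures of
degree $n$ on such a functor with the factorisations of its labyrinth module through a
category $\Laby^{\oplus n}$. The version in \cite{PF} asks instead that a module structure
be extended from a subalgebra to the whole Schur algebra. To our knowledge, these are the
best general results on the question. They have two limitations. The ring and the functor
are both restricted. More seriously, $\Laby^{\oplus n}$ is isomorphic to the multi-set
category $\MSet_n$, so the factorisation is the very structure being sought. One is not
told how to find it, or how many there are.

We address both points. Let $\B$ be any commutative ring, and let $U$ be the forgetful
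functor from homogeneous functors of degree $n$ to module functors. It has a left adjoint
$F\mapsto F^\sharp$, which we call the \emph{hull}. In the language of mazes, the hull is
extension of scalars along the Ariadne functor. Although $U$ need not be full, it has the
following property, known as \emph{separability} \cite{NVV}.

\begin{inttheorem}{\ref{T:Retraction}}
The inclusion $\Hom(G,G')\subseteq\Nat(UG,UG')$ has a retraction that is natural in the
homogeneous functors $G$ and $G'$.
\end{inttheorem}

The search for a structure may therefore be confined to the summands of $F^\sharp$.

\begin{inttheorem}{\ref{T:PFT}}
A module functor $F$ admits a homogeneous structure of degree $n$ if and only if
$F\cong UG$ for a direct summand $G$ of $F^\sharp$, and every structure arises in this way.
If $F$ is of finite type, its structures correspond, up to isomorphism, to the solutions in
natural numbers of an explicit finite system of linear equations.
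\end{inttheorem}

Together with a local--global principle (Theorem \ref{T:Local}), this decides the question
for every finitely generated polynomial functor over $\Z$. In two cases more can be said.

\begin{inttheorem}{\ref{T:Torsion-free}}
A torsion-free numerical functor $F$ of degree $n$ over a binomial ring is strict polynomial
if and only if the operator $F(\diag(2,1,\dots,1))$ on $F(\B^n)$ is diagonalisable with
eigenvalues among $1,2,4,\dots,2^n$.
\end{inttheorem}

\begin{inttheorem}{\ref{T:Unique}}
Let $q$ be the least order of a residue field of $\B$. Finite homogeneous functors of degree
$n$ are determined up to isomorphism by their underlying functors if and only if
$n\leq 2q+1$. Over $\Z$, finitely generated ones are so determined if and only if $n\leq5$.
\end{inttheorem}

The range previously known over $\Z$ was $n\leq 2$. The introduction to \cite{PF} states
that, from degree $3$ on, $U$ is in general neither full nor essentially injective. Fullness
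does fail in degree $3$ (Example \ref{E:Swap}). But the implication
$UG\cong UG'\Rightarrow G\cong G'$ holds for finitely generated functors in three more degrees.

One would most like a criterion as simple as Theorem \ref{T:Torsion-free} that is valid for
all functors. Our last result shows that this is too much to ask.

\begin{inttheorem}{\ref{T:NP}}
Let $\B=\Z$ and $n=20$. To decide whether a finite functor annihilated by $3$ admits a
homogeneous structure of degree $n$ is NP-complete, even among quasi-homogeneous functors.
\end{inttheorem}

The same holds in infinitely many degrees. We have not determined the least degree in which
the problem is NP-complete.

The device of passing to a ring with large residue fields is due to Franjou, Friedlander,
Scorichenko and Suslin \cite[Section 3]{FFSS}, and was developed by Djament and Touz\'e
\cite{DT}. They use it to compare Ext groups of functors valued in vector spaces. Over a
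finite field, Theorem \ref{T:Retraction} can be extracted from their arguments, and the first
step of Lemma \ref{L:Hull} is their method. Over $\Z$ there is no non-trivial connected
finite \'etale extension to pass to, and we use a ramified one.

\tableofcontents

\setcounter{section}{-1}
\section{Homogeneous Functors}

\subsection{Notation}
Throughout, $\B$ is a commutative unital ring and $n\geq1$. A \textbf{module functor} is a
functor, not necessarily additive, from finitely generated free $\B$-modules to
$\B$-modules. For polynomial and numerical functors, cross-effects and mazes we follow
\cite{Laby}.

The module $\Gamma^n(\B^{l\times k})$ has a basis $\xi_\nu$, indexed by the $l\times k$
matrices $\nu$ of natural numbers with sum $n$, for which $X^{[n]}=\sum_\nu X^\nu\xi_\nu$.
These are the multations of \cite{Laby}. A \textbf{homogeneous functor} $G$ of degree $n$
consists of modules $G(\B^k)$ and linear maps $G(\xi_\nu)$ with the following property. For
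matrices $X$ over any commutative $\B$-algebra $C$, the maps
\[
G(X)=\sum_\nu X^\nu\otimes G(\xi_\nu)\colon C\otimes G(\B^k)\to C\otimes G(\B^l)
\]
respect products and identities. They form a homogeneous functor $G_C$ over $C$. Taking
$C=\B$ gives the underlying module functor $UG$, which is polynomial of degree at most $n$.
We write $\Nat$ for natural transformations of module functors. A natural transformation
$UG\to UG'$ is \textbf{strict} if it commutes with all the $\xi_\nu$, and $\Hom(G,G')$ is
the module of strict ones.

Diagonal matrices split $G(V_1\oplus\dots\oplus V_d)$ into components $G_J(V_1,\dots,V_d)$ of
multi-degree $J$. When every $V_i=\B$, these are the \textbf{weight spaces}. Each weight
space is isomorphic to one occurring in $G(\B^n)$. If $G$ is additive, only weights with a
single non-zero entry occur, so only those $\xi_\nu$ with a single non-zero entry can act
non-trivially. Thus
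\begin{equation}\label{E:Additive}
G(\B^k)=G(\B)^k\quad\text{and}\quad G(X)=(X_{ij}^n)\qquad\text{for additive $G$.}
\end{equation}

\subsection{Divided Powers}
The next lemma is standard; for the second part, compare \cite{Ferrand}.

\begin{lemma}\label{L:Span}
\textup{(a)} Each $n!\,\xi_\nu$ is an integral combination of elements $X^{[n]}$, with $X$ an
integer matrix. Hence $n!\,\phi$ is strict for every $\phi\in\Nat(UG,UG')$.

\textup{(b)} If all residue fields of a commutative ring $A$ have more than $n$ elements, then
$\Gamma^n(A^{l\times k})$ is spanned by the elements $X^{[n]}$. Hence, over $A$, every natural
transformation between homogeneous functors of degree $n$ is strict.
\end{lemma}

\begin{proof}
(a) The element $n!\,\xi_\nu$ is an integer multiple of a product $x_1\cdots x_n$ of matrix
units in the divided power algebra, and
$x_1\cdots x_n=\sum_{I\subseteq[n]}(-1)^{n-|I|}(\sum_{i\in I}x_i)^{[n]}$.

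(b) By Nakayama's lemma we may assume that $A$ is a field. A linear form that kills every
$X^{[n]}$ is a polynomial of degree $n$ vanishing at all points. It is zero because $|A|>n$.
\end{proof}

\subsection{The Hull}
\begin{definition}
The \textbf{hull} of degree $n$ of a module functor $F$ is the homogeneous functor
\[
F^\sharp(V)=\Big(\bigoplus_k\Gamma^n\Hom_\B(\B^k,V)\otimes F(\B^k)\Big)\Big/
\big\langle\,(\xi\circ X^{[n]})\otimes x-\xi\otimes F(X)x\,\big\rangle .
\]
\end{definition}

This is the usual formula for a left Kan extension, so
$\Hom(F^\sharp,G)\cong\Nat(F,UG)$. Each $\xi_\nu$ involves at most $n$ columns, and therefore
factors through a coordinate map $\B^k\to\B^n$. Hence $F^\sharp(V)$ is a quotient of
$\Gamma^n\Hom_\B(\B^n,V)\otimes F(\B^n)$.

\begin{definition}
A polynomial or homogeneous functor is \textbf{finitely generated} if its values are, and
\textbf{finite} if they have finite length. It is \textbf{of finite type} if it is finite, or
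if $\B=\Z$ and its values are finitely generated modules over the $p$-adic integers $\Z_p$,
for some $p$.
\end{definition}

The hull inherits each of these properties. An endomorphism of a polynomial functor of degree
$m$ is determined by its value at $\B^m$. So the endomorphism ring of a functor of finite
type, strict or not, is a $\B$-algebra of finite length or a finite $\Z_p$-algebra. The
Krull--Schmidt theorem therefore holds for these functors, in both categories.

\section{The Polynomial Functor Theorem}

\subsection{The Retraction}
By the Chinese remainder theorem, there is a monic $f\in\Z[z]$ of degree $d$, with $2^d>n$,
that is irreducible modulo every prime $p\leq n$. Put $A=\Z[z]/(f)$, and let $\alpha$ be the
class of $z$. All residue fields of $A$ have more than $n$ elements. Since finite fields are
perfect, $f'(\alpha)$ is a unit modulo each $p\leq n$. Hence there are $u_1,u_2\in A$ with
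\begin{equation}\label{E:Bezout}
u_1f'(\alpha)^n+u_2\,n!=1 .
\end{equation}

For an $l\times k$ matrix $X$ over $A$, let $\rho(X)$ be the $ld\times kd$ integer matrix
obtained by writing each entry in the regular representation, on the basis
$1,\alpha,\dots,\alpha^{d-1}$.

\begin{lemma}\label{L:Vectors}
There are matrices $v_k\in A^{kd\times k}$ and $w_k\in A^{k\times kd}$, for all $k$, such that
\[
\rho(X)v_k=v_lX,\qquad w_l\,\rho(X)=Xw_k,\qquad w_kv_k=f'(\alpha)\cdot 1
\]
for every $l\times k$ matrix $X$ over $A$.
\end{lemma}

\begin{proof}
Identify $A^d$ with $A[z]/(f)$, on which $\rho(\alpha)$ is multiplication by $z$. Let $v_1$ be
the element $f(z)/(z-\alpha)$, and let $w_1$ be evaluation at $z=\alpha$. Then
$\rho(\alpha)v_1=\alpha v_1$, $w_1\rho(\alpha)=\alpha w_1$ and $w_1v_1=f'(\alpha)$. Take $v_k$
and $w_k$ block diagonal, with these blocks.
\end{proof}

\begin{theorem}[The Retraction]\label{T:Retraction}
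For homogeneous functors $G,G'$ of degree $n$ over $\B$, there are linear maps
\[
R\colon\Nat(UG,UG')\to\Hom(G,G')
\]
such that $R(\phi)=\phi$ for strict $\phi$, and $R(\beta\phi\gamma)=\beta R(\phi)\gamma$ for
strict $\beta$ and $\gamma$.
\end{theorem}

\begin{proof}
Extend scalars to $A\otimes_\Z\B$. Given $\phi$, put
\[
\psi_k=G'(w_k)\circ(1\otimes\phi_{\B^{kd}})\circ G(v_k)\colon
A\otimes_\Z G(\B^k)\to A\otimes_\Z G'(\B^k).
\]
Let $X$ be a matrix over $A$. Since $\phi$ commutes with the integer matrix $\rho(X)$,
Lemma \ref{L:Vectors} gives
\begin{align*}
G'(X)\psi_k&=G'(w_l)\,G'(\rho(X))\,(1\otimes\phi)\,G(v_k)\\
&=G'(w_l)\,(1\otimes\phi)\,G(\rho(X))\,G(v_k)=\psi_l\,G(X).
\end{align*}
By Lemma \ref{L:Span}(b), $\psi$ commutes with all the $\xi_\nu$. By Lemma \ref{L:Span}(a), so
does $n!\,\phi$. Choose an additive map $\lambda\colon A\to\Z$ with $\lambda(1)=1$, and define
\[
R(\phi)(x)=(\lambda\otimes1)\big(u_1\psi(1\otimes x)+u_2\otimes n!\,\phi(x)\big).
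\]
Then $R(\phi)$ is $\B$-linear and commutes with all the $\xi_\nu$.

A strict transformation commutes with $v_k$ and $w_k$. This gives the formula for
$R(\beta\phi\gamma)$. It also shows that $\psi=f'(\alpha)^n\otimes\phi$ when $\phi$ is strict,
and then $R(\phi)=\phi$ by \eqref{E:Bezout}.
\end{proof}

\subsection{The Criterion}
\begin{theorem}[The General Polynomial Functor Theorem]\label{T:PFT}
Let $F$ be a module functor over any commutative ring.

\textup{(a)} Every homogeneous functor $G$ of degree $n$ with $UG\cong F$ is a direct summand
of $F^\sharp$. Thus $F$ admits a homogeneous structure of degree $n$ if and only if it
underlies a direct summand of $F^\sharp$.

\textup{(b)} Suppose $F$ is of finite type. Let $G_1,\dots,G_t$ be the distinct indecomposable
summands of $F^\sharp$, and write
\[
F\cong\bigoplus_iF_i^{\,b_i},\qquad UG_j\cong\bigoplus_iF_i^{\,a_{ij}},
\]
where the $F_i$ are distinct indecomposable module functors. Then
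$x\mapsto\bigoplus_jG_j^{\,x_j}$ is a bijection from the solutions in natural numbers of
\begin{equation}\label{E:System}
\sum_ja_{ij}x_j=b_i\qquad\text{for all $i$}
\end{equation}
onto the isomorphism classes of homogeneous functors $G$ of degree $n$ with $UG\cong F$.
There are only finitely many such classes.
\end{theorem}

\begin{proof}
(a) We may assume $F=UG$. The counit $\epsilon\colon F^\sharp\to G$ is strict, and the unit
$\eta\colon F\to U(F^\sharp)$ satisfies $\epsilon\eta=1$. Hence
$\epsilon R(\eta)=R(\epsilon\eta)=1$, and $R(\eta)$ is a strict section of $\epsilon$.

(b) By (a) and the Krull--Schmidt theorem, every such $G$ is isomorphic to
$\bigoplus G_j^{x_j}$ for a unique $x$. By the Krull--Schmidt theorem for module functors,
$UG\cong F$ is equivalent to \eqref{E:System}. The matrix $(a_{ij})$ is non-negative and has no
zero column, so the solutions are finite in number.
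\end{proof}

\begin{example}\label{E:Swap}
Let $\B=\Z$ and let $p$ be a prime. The functor $V\mapsto(V/p)^{\otimes2}$ becomes homogeneous
of degree $p+1$ when one factor is given the Frobenius twist. Exchanging the two factors is a
natural automorphism that is not strict.

For odd $p$, the functor is the sum of $S^2(V/p)$ and $\Lambda^2(V/p)$. Neither summand is
homogeneous of degree $p+1$. Indeed, its second cross-effect is bi-additive, so its weights
would have entries that are powers of $p$ (see the proof of Lemma \ref{L:Induced}). They would
then be $(p,1)$ and $(1,p)$, with equal multiplicities, whereas the cross-effect has
dimension $1$. So no condition inherited by direct summands, such as a list of identities or
divisibility conditions, can replace \eqref{E:System}.
\end{example}

\subsection{The Integers}
Over $\Z$, finitely generated functors reduce to those of finite type.

\begin{theorem}\label{T:Local}
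A finitely generated polynomial functor $F$ over $\Z$ admits a homogeneous structure of degree
$n$ if and only if $F_p=\Z_p\otimes F$ does so for every prime $p$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, choose a structure on each $F_p$. By Lemma \ref{L:Span}(a),
$n!\,\xi_\nu$ acts on every $F_p$ as one and the same integral combination $\Theta_\nu$ of maps
$F(X)$. Now $F(V)$ is the fibre product of $\Q\otimes F(V)$ and $\prod_pF_p(V)$ over
$\Q\otimes\prod_pF_p(V)$. Let $\xi_\nu$ act as $\Theta_\nu/n!$ on the first factor, and by the
chosen structures on the second. The two actions agree on $\Q\otimes\prod_pF_p(V)$, so they
define an action on $F$. The required identities hold because $F$ embeds in $\prod_pF_p$.
\end{proof}

\subsection{Torsion-Free Functors}
\begin{theorem}\label{T:Torsion-free}
Let $\B$ be binomial, and let $F$ be a numerical functor of degree $n$ whose values are
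torsion-free over $\Z$. Put $D=\diag(2,1,\dots,1)\in\B^{n\times n}$. Then $F$ is strict
polynomial if and only if
\[
F(\B^n)=\bigoplus_{i=0}^n\ker\big(F(D)-2^i\big).
\]
The structure is then unique. It is homogeneous of degree $n$ if and only if
$F(2\cdot1_{\B^n})=2^n$.
\end{theorem}

\begin{proof}
Since $F$ is numerical, $F(X)$ is a linear combination of fixed maps, whose coefficients are
products of binomial coefficients in the entries of $X$, of total degree at most $n$
\cite{PF}. On $\Q\otimes F$ we may therefore write
$F(X)=\sum_{|\nu|\leq n}X^\nu\,\Xi_\nu$. A polynomial over $\Q$ is determined by its values at
integer points. Hence this expansion is multiplicative, and it is the only strict polynomial
structure on $\Q\otimes F$. So $F$ is strict polynomial, in a unique way, exactly when all the
$\Xi_\nu$ preserve $F$.

Write $F(\diag(t_1,\dots,t_k))=\sum_\lambda t^\lambda\pi_\lambda$. The $\pi_\lambda$ are
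orthogonal idempotents, and they are among the $\Xi_\nu$. The projection onto the
$2^i$-eigenspace of $F(D)$ is $\sum_{\lambda_1=i}\pi_\lambda$. The condition of the theorem says
that these projections preserve $F(\B^n)$, so it is necessary.

Suppose it holds. By permuting coordinates and taking products, we see that every
$\pi_\lambda$ preserves $F(\B^n)$. On any other free module, $\pi_\lambda$ involves at most $n$
coordinates. It is thus of the form $F(\iota)\pi_{\lambda'}F(\varpi)$, for coordinate maps
$\iota$ from and $\varpi$ to $\B^n$, and it too preserves $F$. Finally, an $l\times k$ matrix
factors as
\[
\B^k\xrightarrow{\ \Delta\ }\B^{l\times k}\xrightarrow{\diag(X_{ij})}
\B^{l\times k}\xrightarrow{\ \nabla\ }\B^l,
\]
where $\Delta$ and $\nabla$ are fixed matrices of zeros and ones. Hence
$\Xi_\nu=F(\nabla)\pi_\nu F(\Delta)$ preserves $F$.

For the last assertion, $F(2)$ acts as $2^j$ on the homogeneous component of degree $j\leq n$,
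and a component that vanishes on $\B^n$ is zero.
\end{proof}

\begin{example}
Over $\Z$, let $F(V)\subseteq\Gamma^3(V)$ be spanned by the elements $x^{[3]}$. It contains
$e_1^{[2]}e_2+e_1e_2^{[2]}$. It does not contain the eigencomponent $e_1^{[2]}e_2$, because
$a^2b\equiv ab^2\pmod2$ for all integers $a,b$. So $F$ is not strict polynomial.
\end{example}

\section{Uniqueness}

In the first two paragraphs of this section, $\B$ is a finite local ring with maximal ideal
$\m$ and residue field $\F_q$. The letters $s,t$ denote powers of $q$, including $1$.

\subsection{The Number Operators}
Let $I_1$ be the identity functor. For $s>1$, let $I_s$ be $V\mapsto V/\m V$, made homogeneous
of degree $s$ by $I_s(X)=(X_{ij}^s)$.

Let $G$ be homogeneous, and take the component of $G(V\oplus Z)$ of degree $s$ in $Z$. Divide it
by the image of its second cross-effect in $Z$ under the addition map $Z\oplus Z\to Z$. If
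$s>1$, divide also by $\m$. The result is the largest quotient that is additive in $Z$ and, for
$s>1$, annihilated by $\m$. Its formation commutes with extension of scalars. By
\eqref{E:Additive} it has the form
\[
\partial_sG(V)\otimes I_s(Z),
\]
where $\partial_sG$ is homogeneous of degree $\deg G-s$, or zero. Define
\[
N_sG=I_s\otimes\partial_sG,\qquad
\mathsf TG=G\oplus\bigoplus_{s>1}I_1\otimes I_s\otimes\partial_s\partial_1G .
\]
Both operations act on the free abelian group $\mathcal K$ generated by the indecomposable
finite homogeneous functors of degree $n$. The proof of the next lemma rests on relations of
Heisenberg type, as in the theory of symmetric functions.

\begin{lemma}\label{L:Invertible}
The operator $\mathsf T$ is invertible on $\Q\otimes\mathcal K$.
\end{lemma}

\begin{proof}
We have $\partial_s\partial_t\cong\partial_t\partial_s$, since both are computed from the same
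quotient of $G(V\oplus Z\oplus Z')$. Next, write $G(V\oplus Z)=G(V)\oplus G^+(V,Z)$. Then
$(I_t\otimes G)(V\oplus Z)$ is the sum of
\[
I_t(V)\otimes G(V\oplus Z),\qquad I_t(Z)\otimes G(V),\qquad I_t(Z)\otimes G^+(V,Z).
\]
The third summand is the image of $I_t(Z')\otimes G^+(V,Z'')$, for $Z'=Z''=Z$, under the
addition map. It therefore has no non-zero additive quotient; this is a case of Pirashvili's
vanishing lemma. The second summand has degree $t$ in $Z$. Consequently
\[
\partial_s(I_t\otimes G)\cong
\begin{cases}
I_t\otimes\partial_sG,&s\neq t,\\
(I_s\otimes\partial_sG)\oplus(I_s(\B)\otimes G),&s=t.
\end{cases}
\]
It follows that the $N_s$ commute on $\mathcal K$, and that $\mathsf T=1+N_1\sum_{s>1}N_s$. It
also follows, by induction on $m$, that
\[
N_s(N_s-1)\cdots(N_s-m+1)[G]=[I_s^{\otimes m}\otimes\partial_s^mG],
\]
which is zero for $m>n$. Only finitely many $N_s$ are non-zero. They are thus simultaneously
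diagonalisable over $\Q$, with eigenvalues in $\{0,\dots,n\}$. So $\mathsf T$ is
diagonalisable with positive eigenvalues.
\end{proof}

\subsection{The Hull in Low Degree}
\begin{lemma}\label{L:Hull}
If $n\leq2q+1$, then $(UG)^\sharp\cong\mathsf TG$ for every finite homogeneous functor $G$ of
degree $n$.
\end{lemma}

\begin{proof}
We shall show that
\begin{equation}\label{E:Count}
|\Nat(UG,UY)|=|\Hom(\mathsf TG,Y)|
\end{equation}
for every finite homogeneous $Y$ of degree $n$. This suffices, by an argument of Lov\'asz
\cite{Lovasz}. The functors $(UG)^\sharp$ and $\mathsf TG$ then have equally many morphisms to
each $Y$. By induction on the length of $Y$, they have equally many epimorphisms to each $Y$.
Each is therefore a quotient of the other, and they are isomorphic.

\emph{Step 1: Extension of scalars.}
Choose $d$ with $nq^{d/2}<q^d-1$, and let $A$ now be the unramified extension of $\B$ of degree
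$d$. It is free over $\B$ and local, with residue field $A/\m A=\F_{q^d}$. Its Galois group is
generated by a lift $\sigma$ of the $q$'th power map. For a free $A$-module $V$ we have
$A\otimes_\B V\cong\bigoplus_iV^{\sigma^i}$, where $-d/2<i\leq d/2$ and a matrix $X$ acts on
$V^{\sigma^i}$ as $\sigma^i(X)$.

If $L$ is left adjoint to $L'$, then $\Nat(\Phi,\Psi L)\cong\Nat(\Phi L',\Psi)$. Apply this
first to extension and restriction of scalars, and then to the direct sum and the diagonal:
\begin{align*}
A\otimes\Nat(UG,UY)&\cong\Nat\Big(G_A\big(\textstyle\bigoplus_iV^{\sigma^i}\big),\,Y_A(V)\Big)\\
&\cong\bigoplus_{J,K}\Nat\Big(G_{A,J}\big((V_i^{\sigma^i})_i\big),\,Y_{A,K}\big((V_i)_i\big)\Big).
\end{align*}
Here $J$ and $K$ run through the multi-degrees with sum $n$.

\emph{Step 2: The possible multi-degrees.}
Multiplication by $a\in A$ on $V_i$ shows that the term indexed by $(J,K)$ is annihilated by
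\begin{equation}\label{E:Scalars}
\sigma^i(a)^{J_i}-a^{K_i}.
\end{equation}
If the term is non-zero, these elements lie in $\m A$. Let $a$ lift a generator of
$\F_{q^d}^\times$. We obtain congruences modulo $q^d-1$, which by the choice of $d$ are
equalities:
\[
K_i=q^iJ_i\quad(i\geq0),\qquad J_i=q^{-i}K_i\quad(i<0).
\]
Put $j=\sum_{i>0}J_i$ and $k=\sum_{i<0}K_i$. Since $J$ and $K$ both have sum $n$,
\[
c:=\sum_{i>0}(q^i-1)J_i=\sum_{i<0}(q^{-i}-1)K_i,\qquad n=J_0+j+k+c .
\]
If $c=0$, then $J$ and $K$ are concentrated at $i=0$. Otherwise $j,k\geq1$. If both are at least
$2$, then $c\geq2(q-1)$ and $n\geq2q+2$. If exactly one of them is $1$, then $c\geq2(q-1)$ and
$c$ has the form $q^r-1$. This forces $r\geq2$, so $n\geq q^2+2\geq2q+2$. Both cases are
excluded, and $j=k=1$. Thus, for some $s=q^r$ with $1<s<n$,
\[
(J_0,J_r,J_{-r})=(n-s-1,\,1,\,s),\qquad(K_0,K_r,K_{-r})=(n-s-1,\,s,\,1).
\]

\emph{Step 3: The remaining terms.}
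By Lemma \ref{L:Span}(b), the term concentrated at $i=0$ is $A\otimes\Hom(G,Y)$.

Consider the term belonging to $s=q^r$, and write $(V,W,Z)=(V_0,V_r,V_{-r})$. By
\eqref{E:Scalars} it is annihilated by $\sigma^{-r}(a)^s-a$. For $a\in\m A$, these elements are
congruent to $-a$ modulo $\m^2A$, so they generate $\m A$. Moreover, the target has degree $1$
in $Z$, so it is additive in $Z$. Every transformation in this term therefore factors through
the quotient
\[
(\partial_s\partial_1G)_A(V)\otimes W^{\sigma^r}\otimes I_s(Z^{\sigma^{-r}})
\]
of the source. This quotient is annihilated by $\m$, and $\sigma^r$ is the $s$'th power map
modulo $\m$. It is thus isomorphic to
\[
\Phi(V,W,Z)=(\partial_s\partial_1G)_A(V)\otimes I_s(W)\otimes I_1(Z),
\]
which is homogeneous of multi-degree $K$. By the scalar argument of Step 2, $\Phi$ has no
non-zero transformation to a component of $Y_A(V\oplus W\oplus Z)$ of any other multi-degree.
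The sum--diagonal adjunction and Lemma \ref{L:Span}(b) now give
\[
\Nat(\Phi,Y_{A,K})\cong\Nat\big(\Phi(V,V,V),Y_A(V)\big)
\cong A\otimes\Hom(I_1\otimes I_s\otimes\partial_s\partial_1G,\,Y).
\]
Adding the terms, $A\otimes\Nat(UG,UY)\cong A\otimes\Hom(\mathsf TG,Y)$. As $A$ is free over
$\B$, this proves \eqref{E:Count}.
\end{proof}

\subsection{The Uniqueness Theorem}
The ring $\B$ is again arbitrary.

\begin{theorem}[The Uniqueness Theorem]\label{T:Unique}
Let $q$ be the least order of a residue field of $\B$, possibly infinite.

\textup{(a)} If $n\leq2q+1$, then finite homogeneous functors $G,G'$ of degree $n$ with
$UG\cong UG'$ are isomorphic.

\textup{(b)} If $n\geq2q+2$, this is false.

\textup{(c)} If $\B=\Z$ and $n\leq5$, then \textup{(a)} holds for all finitely generated
functors.
\end{theorem}

\begin{proof}
(a) We may divide $\B$ by the annihilator of $G(\B^n)\oplus G'(\B^n)$. The quotient is Artinian,
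and its local factors can be treated separately. If the residue field is infinite, use Lemma
\ref{L:Span}(b). Otherwise the ring is finite, and its residue field has at least $q$ elements.
Lemma \ref{L:Hull} gives $\mathsf TG\cong\mathsf TG'$, and Lemma \ref{L:Invertible} gives
$G\cong G'$.

(b) It is enough to work over the residue field $\F_q$. With $m=n-2q-2$, put
\[
G=S^2\otimes(\Lambda^2\circ I_q)\otimes I_1^{\otimes m},\qquad
G'=\Lambda^2\otimes(S^2\circ I_q)\otimes I_1^{\otimes m}.
\]
Since $UI_q=UI_1$, we have $UG\cong UG'$. But the weights on $\F_q^2$ are given by the
polynomials
\[
(x^2+xy+y^2)(xy)^q(x+y)^m\quad\text{and}\quad xy(x^{2q}+x^qy^q+y^{2q})(x+y)^m,
\]
which are different.

(c) Let $\phi\colon UG\to UG'$ be an isomorphism. By (a), $G/p^m\cong G'/p^m$ for all $p$ and
$m$. The sets of such isomorphisms are finite and non-empty, so their inverse limit over $m$
contains an isomorphism $\psi_p\colon G'_p\to G_p$.

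Put $\chi=R(\phi)$. Since $n!\,\phi$ is strict, $n!\,\chi=n!\,\phi$. Hence $\chi$ is an
isomorphism modulo torsion. Let $\Lambda=\End(G_p)$, and let $\mathfrak t$ be the ideal of
endomorphisms with torsion image. By the Cayley--Hamilton theorem, $\psi_p\chi$ is a unit in
$\Lambda/\mathfrak t$. Units lift to $\Lambda$, which is semi-local. So there is a strict map
$\tau_p$, with values in the $p$-primary torsion of $G'$, such that $\chi+\tau_p$ is an
isomorphism $G_p\to G'_p$. Almost all $\tau_p$ vanish, because the torsion of $G'(\Z^n)$ is
finite. The strict map $\chi+\sum_p\tau_p\colon G\to G'$ is an isomorphism at every prime, and
hence an isomorphism.
\end{proof}

In this range, the system \eqref{E:System} for a finite functor has at most one solution, even
over $\Q$. Over a finite local ring, the only candidate for a structure on $F$ is the class
$\mathsf T^{-1}[F^\sharp]$.

\section{The Complexity of the Problem}

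We now take $\B=\Z$ and write $\F=\F_3$. Modules over finite groups are finite-dimensional over
$\F$, and $\Sigma_m$ is the symmetric group. Its blocks and branching rules may be found in
\cite{JK}.

\subsection{Induced Modules}
To a $\Sigma_m$-module $M$ we attach the finite functor
\[
F_M(V)=\big((V/3V)^{\otimes m}\otimes M\big)_{\Sigma_m}.
\]

\begin{lemma}\label{L:Induced}
Let $m\geq2$. The functor $F_M$ is quasi-homogeneous of degree $m+4$. It admits a homogeneous
structure of that degree if and only if $M$ is induced from $\Sigma_{m-2}\times\Sigma_2$.
\end{lemma}

\begin{proof}
Giving the last two factors the Frobenius twist makes $(V/3V)^{\otimes m}$ homogeneous of degree
$m+4$, compatibly with $\Sigma_{m-2}\times\Sigma_2$. So $F_M$ is a quotient of the underlying
functor of a homogeneous one, and is therefore quasi-homogeneous. If $M=\Ind N$, then
$F_M(V)=((V/3V)^{\otimes m}\otimes N)_{\Sigma_{m-2}\times\Sigma_2}$ is homogeneous.

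Conversely, suppose a structure is given. The $m$'th cross-effect of $F_M$ is additive in each
variable, and its value at $(\Z,\dots,\Z)$ is the $\Sigma_m$-module $M$. This splits into weight
spaces $M_\lambda$, with all $\lambda_i\geq1$, which $\Sigma_m$ permutes. Suppose
$M_\lambda\neq0$. Apply \eqref{E:Additive}, in the $i$'th variable, to the product of the row
$(x,y)$ and a column of ones. This gives $(x+y)^{\lambda_i}=x^{\lambda_i}+y^{\lambda_i}$ in
$\F[x,y]$, so $\lambda_i$ is a power of $3$. Since $\sum(\lambda_i-1)=4$, two entries of
$\lambda$ are $3$ and the others are $1$. These weights form one orbit, with stabiliser
$\Sigma_{m-2}\times\Sigma_2$, so $M$ is induced from that subgroup.
\end{proof}

\subsection{Reduction to Seven Letters}
Fix $r\geq2$, put $s=3^r$, and let $\Sigma_s$ permute $\F^r$. The maps
\[
x_i\mapsto\epsilon_ix_i+g_i(x_1,\dots,x_{i-1}),\qquad i=1,\dots,r,
\]
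with $\epsilon_i=\pm1$ and arbitrary functions $g_i$, form a group $E$. It is the normaliser of
the transitive Sylow $3$-subgroup $P$ given by $\epsilon_1=\dots=\epsilon_r=1$. The two affine
maps $z\mapsto\epsilon_1z+g_1$ and $z\mapsto\epsilon_2z+\sum_xg_2(x)$ of $\F$ define a surjective
homomorphism $E\to\Sigma_3\times\Sigma_3$.

Call an $E$-module \textbf{good} if all its indecomposable summands have dimension prime to $3$,
and \textbf{bad} if they all have dimension divisible by $3$. A module induced from a subgroup of
index divisible by $3$ is bad. Indeed, by Higman's criterion the identity of each summand is a
relative trace from that subgroup, and so has trace $0$ in $\F$.

\begin{lemma}\label{L:Seven}
Let $M_0$ be an $E\times\Sigma_7$-module that is good over $E$, and induce it to a
$\Sigma_{s+7}$-module $M$. Then $M$ is induced from $\Sigma_{s+5}\times\Sigma_2$ if and only if
$M_0$ is induced from $E\times\Sigma_5\times\Sigma_2$.
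\end{lemma}

\begin{proof}
Sufficiency is transitivity of induction. For necessity, restrict $M$ to $H=E\times\Sigma_7$.

First, $M=M_0\oplus J$, where $J$ is the sum of the translates $gM_0$ over the cosets $gH\neq H$.
Suppose the stabiliser in $E$ of a coset $gH$ has index prime to $3$. Then $P\subseteq gHg^{-1}$.
Since $P$ has an orbit of size $s>7$, we get $g\in\Sigma_s\times\Sigma_7$. Then $g$ normalises
$P$, so $g\in H$. Hence $J$ is bad over $E$.

Second, by hypothesis $M=\bigoplus_\omega M_\omega$, where $\omega$ runs through the $2$-element
subsets of the $s+7$ letters and $gM_\omega=M_{g\omega}$. If $\omega$ meets the first $s$ letters,
its stabiliser does not contain $P$. So these $M_\omega$ add up to an $H$-module $J'$ that is bad
over $E$. The others add up to $\Ind N$, where $N$ is a module for
$H'=E\times\Sigma_5\times\Sigma_2$.

Now $N$ is a summand of $M_0\oplus J$ over $H'$. By the Krull--Schmidt theorem,
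$N=N_0\oplus N_1$ with $N_0$ good and $N_1$ bad over $E$. Over $E$, the module $\Ind N_i$ is a sum
of copies of $N_i$. Comparing indecomposable summands in
\[
\Ind N_0\oplus\Ind N_1\oplus J'\cong M_0\oplus J
\]
gives $M_0\cong\Ind N_0$.
\end{proof}

\subsection{Two Ways to Induce}
Let $C_3\subseteq\Sigma_3$ be generated by the $3$-cycle $\gamma$. A $\Sigma_3$-module amounts to a
space $L=L_+\oplus L_-$, split into the eigenspaces of a transposition, together with an operator
$\theta=\gamma-\gamma^{-1}$ that maps $L_\pm$ to $L_\mp$ and satisfies $\theta^3=0$. The two
indecomposable projective right modules $P_\pm$ satisfy $P_\pm\otimes_{\Sigma_3}L\cong L_\pm$.

Let $h$ and $e$ be the trivial and sign modules of $\Sigma_2$. For $\kappa\in\{h,e\}$, let
$\kappa'$ be the other one. A dot denotes the induction product of modules over symmetric groups.

The algebra $\F\Sigma_5$ has three blocks. The block $b_h$ has the characters $(5)$, $(2,2,1)$,
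$(2,1,1,1)$. Its simple modules are the trivial module and the reduction of $(2,1,1,1)$, which is
the sign twist of the standard module of dimension $4$. The block $b_e$ is the sign twist of
$b_h$. The third block, $(3,1,1)$, is semi-simple.

Let $T_\kappa(L)$ be the component of $L\cdot\kappa$ in $b_\kappa$. This functor is given by a
bimodule, also written $T_\kappa$, which is a summand of
$W_\kappa=\F\Sigma_5\otimes_{\Sigma_2}\kappa$. It therefore applies to
$E\times\Sigma_3$-modules as well. Part (a) below is an equivalence of the kind studied by
Scopes \cite{Scopes}.

\begin{lemma}\label{L:Blocks}
\textup{(a)} $T_\kappa$ is an equivalence from $\Sigma_3$-modules to $b_\kappa$-modules.

\textup{(b)} The complement of $T_\kappa$ in $W_\kappa$ is a projective bimodule.

\textup{(c)} For an $E\times\Sigma_3$-module $L$, there are isomorphisms of $E$-modules
$T_h(L)\cong L_+\oplus L_-^{\,4}$ and $T_e(L)\cong L_+^{\,4}\oplus L_-$.
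\end{lemma}

\begin{proof}
Twisting by signs, we may assume $\kappa=h$.

(a) Pieri's rule gives
\[
(3)\cdot h=(5)+(4,1)+(3,2),\qquad(1,1,1)\cdot h=(3,1,1)+(2,1,1,1).
\]
So $T_h$ takes the trivial and sign modules to the two simple modules of $b_h$, of dimensions $1$
and $4$. Its right adjoint takes $\Sigma_2$-invariants, and sends both of these to modules of
dimension $1$. The unit is non-zero on simple modules, hence an isomorphism there. By the triangle
identity, so is the counit. Both functors are exact, so (a) follows by induction on length.

(b) The group $C_3\times C_3$ acts freely, by left and right multiplication, on the cosets
$g\Sigma_2$ with $g\notin\Sigma_3\times\Sigma_2$. Over $\Sigma_3\times\Sigma_3$, the bimodule $W_h$
is therefore the sum of the indecomposable bimodule $\F\Sigma_3$ and a projective one. As
$\Sigma_3\times\Sigma_3$ has index prime to $3$ in $\Sigma_5\times\Sigma_3$, the bimodule $W_h$ has
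only one non-projective indecomposable summand. This summand lies in $T_h$, because $T_h$ takes the
trivial module to a non-projective one.

(c) As a right module, $T_h$ is projective. The dimensions found in (a) show that it is
$P_+\oplus P_-^{\,4}$.
\end{proof}

Put $Y_\kappa(L)=T_\kappa(L)\cdot\kappa'$. This $\Sigma_7$-module is induced from
$\Sigma_5\times\Sigma_2$. By Lemma \ref{L:Blocks}(b), the bimodules $Y_h$ and $Y_e$ are both obtained
from $\F\Sigma_3\cdot h\cdot e$ by removing projective summands. They therefore have the same
non-projective part $Y$. Every projective bimodule has the form
$(Q_+\otimes P_+)\oplus(Q_-\otimes P_-)$, with $Q_\pm$ projective over $\Sigma_7$. So there are fixed
projective $\Sigma_7$-modules $Q_{\kappa,\pm}$ such that
\begin{equation}\label{E:Two ways}
Y_\kappa(L)\cong Y(L)\oplus(Q_{\kappa,+}\otimes L_+)\oplus(Q_{\kappa,-}\otimes L_-)
\end{equation}
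for every $E\times\Sigma_3$-module $L$. The index of $\Sigma_5\times\Sigma_2$ in $\Sigma_7$ is $21$,
so Lemma \ref{L:Blocks}(c) gives
\begin{equation}\label{E:63}
\dim Q_{e,+}-\dim Q_{h,+}=63=\dim Q_{h,-}-\dim Q_{e,-}.
\end{equation}
Thus $Y(L)$ can be completed to an induced module in two ways. One uses fewer copies of $L_+$, and
the other fewer copies of $L_-$. We shall encode a hard problem in this choice.

\subsection{Exact Covers}
An instance of \textsc{Exact Cover by 3-Sets} consists of a set $\Omega$ with $3K$ elements and
distinct $3$-element subsets $S_1,\dots,S_m$. The question is whether $K$ of these subsets partition
$\Omega$. The problem is NP-complete \cite[Problem SP2]{GJ}. We may assume that each $u\in\Omega$ lies
in $w_u\geq1$ of the subsets, so that $m\geq K$.

For $u\in\Omega$, choose distinct monic irreducible polynomials $f_u\in\F[z]$, with degrees prime to
$3$ and of size $O(\log|\Omega|)$. Put $\F_u=\F[z]/(f_u)$. Define a $\Sigma_3\times\Sigma_3$-module
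$X_u$ as the sum of four copies of $\F_u$, indexed by the eigenvalues $(\pm,\pm)$ of a transposition in
each factor. The operators $\theta_1,\theta_2$ of the two factors act by
\begin{align*}
\theta_1&\colon(+,+)\xrightarrow{1}(-,+),&\theta_1&\colon(-,-)\xrightarrow{z}(+,-),\\
\theta_2&\colon(+,+)\xrightarrow{1}(+,-),&\theta_2&\colon(-,-)\xrightarrow{1}(-,+),
\end{align*}
and by zero on the other two copies. Regard $X_u$ as an $E$-module. A homomorphism $X_u\to X_v$ is the
same linear map on all four copies, and it commutes with $z$. Hence $\End X_u=\F_u$, and
$\Hom(X_u,X_v)=0$ for $u\neq v$. The $X_u$ are thus distinct, indecomposable, non-trivial and good. A
non-zero linear form on the copy $(+,+)$ gives a homomorphism $\ell_u\colon X_u\to\F$ to the trivial
module.

Define $E\times\Sigma_3$-modules $L_1,\dots,L_m$ by
\[
L_{i,+}=\bigoplus_{u\in S_i}X_u,\qquad L_{i,-}=\F,\qquad
\theta|_{L_{i,+}}=(\ell_u)_{u\in S_i},\qquad\theta|_{L_{i,-}}=0.
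\]
An endomorphism of $L_i$ consists of elements $c_u\in\F_u$ and $c\in\F$ with
$\ell_u(c_ux)=c\,\ell_u(x)$ for all $x$. This forces $c_u=c$. So the $L_i$ are indecomposable. They are
pairwise non-isomorphic, and none is free over $C_3$, since $\theta^2=0$. Finally, put
\[
M_0=\bigoplus_{i=1}^mY(L_i)\ \oplus\
\bigoplus_{u\in\Omega}\big(Q_{h,+}\oplus Q_{e,+}^{\,w_u-1}\big)\otimes X_u\ \oplus\
Q_{h,-}^{\,K}\oplus Q_{e,-}^{\,m-K}.
\]
The bimodule $Y$ is projective on the right. So, over $E$, the module $M_0$ is a sum of copies of the
$X_u$ and of $\F$. In particular it is good.

\begin{lemma}\label{L:Cover}
The module $M_0$ is induced from $E\times\Sigma_5\times\Sigma_2$ if and only if an exact cover exists.
\end{lemma}

\begin{proof}
Given an exact cover, put $\kappa_i=h$ if $S_i$ belongs to it, and $\kappa_i=e$ otherwise. Then
$M_0\cong\bigoplus_iY_{\kappa_i}(L_i)$ by \eqref{E:Two ways}, and this is induced.

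Conversely, let $M_0=\Ind N$. Decompose $N$ by blocks of $\Sigma_5\times\Sigma_2$. By Lemma
\ref{L:Blocks}(a),
\[
N=N'\oplus\bigoplus_{\kappa,\nu\in\{h,e\}}T_\kappa(D_{\kappa\nu})\boxtimes\nu ,
\]
where the $D_{\kappa\nu}$ are $E\times\Sigma_3$-modules and $N'$ is projective over
$\Sigma_5\times\Sigma_2$. Fix $i$, and let $a_{\kappa\nu}$ be the multiplicity of $L_i$ in
$D_{\kappa\nu}$.

Let $\chi$ be a character of $\langle(45),(67)\rangle$. For an $E\times\Sigma_7$-module $M'$, the
$\chi$-isotypic part $M'^{\chi}$ is an $E\times\Sigma_3$-module. Let $\mu_\chi(M')$ be the multiplicity
of $L_i$ in it. Summands that are free over $C_3$ contribute nothing to $\mu_\chi$. In particular, it
vanishes on modules that are projective over $\Sigma_7$. By Mackey's formula, the restriction of
$D\cdot\kappa\cdot\nu$ to $E\times\Sigma_3\times\Sigma_4$ is the sum of $D\boxtimes(\kappa\cdot\nu)$ and
a module that is free over $C_3$. We may now compute $\mu_\chi(M_0)$ in two ways, from $N$ and from the
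definition of $M_0$. With Lemma \ref{L:Blocks}(b), this gives
\[
\sum_{\kappa,\nu}a_{\kappa\nu}\dim(\kappa\cdot\nu)^\chi=\dim(h\cdot e)^\chi .
\]
Summing over $\chi$ shows that $\sum a_{\kappa\nu}=1$. The restriction of $\kappa\cdot\nu$ to
$\Sigma_2\times\Sigma_2$ is the sum of $\kappa\boxtimes\nu$, $\nu\boxtimes\kappa$ and the regular
module. So $\chi=\kappa\boxtimes\kappa$ occurs three times in $\kappa\cdot\kappa$, but only once in
$h\cdot e$. Hence $a_{hh}=a_{ee}=0$.

Each $L_i$ is therefore a summand of $D_{\kappa_i\kappa_i'}$ for some $\kappa_i$. Since the $L_i$ are
distinct indecomposables, $\bigoplus_iY_{\kappa_i}(L_i)$ is a summand of $M_0$. Let $a$ be the number of
indices $i$ with $\kappa_i=h$, and let $a_u$ be the number of these with $u\in S_i$. By
\eqref{E:Two ways} and \eqref{E:63}, a complement of this summand contains, over $E$, exactly
$63(a_u-1)$ copies of $X_u$ and $63(K-a)$ copies of $\F$. So $a_u\geq1$ for every $u$, and $a\leq K$.
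The sets $S_i$ with $\kappa_i=h$ thus cover $\Omega$, and there are at most $K$ of them. They form an
exact cover.
\end{proof}

\subsection{The Hardness Theorem}
For fixed $n$, a polynomial functor of degree $n$ with values in finite-dimensional $\F$-vector spaces is
specified by a list of matrices of fixed length. One may take the actions of the pure mazes with at most
$n$ passages between the sets $[0],\dots,[n]$ \cite{Laby}. This list is our input.

\begin{theorem}[The Hardness Theorem]\label{T:NP}
Fix $n=3^r+11$ with $r\geq2$, for example $n=20$. It is NP-complete to decide whether a finite polynomial
functor of degree $n$ over $\Z$, annihilated by $3$, admits a homogeneous structure of degree $n$. This
remains so for inputs that are quasi-homogeneous of degree $n$.
\end{theorem}

\begin{proof}
A structure is specified by the matrices of the $\xi_\nu$ between free modules of rank at most $n$. They
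must satisfy a fixed finite list of equations: the multiplication table of the $\xi_\nu$, and the
expressions for the pure mazes in terms of them. So the problem lies in NP.

Given an instance of \textsc{Exact Cover by 3-Sets}, form $M_0$, induce it to a $\Sigma_{s+7}$-module $M$,
and form $F_M$. The groups, the bimodule $Y$ and the modules $Q_{\kappa,\pm}$ do not depend on the
instance, and the $f_u$ can be found by exhaustive search. So $F_M$ is computed by linear algebra in
polynomial time. By Lemma \ref{L:Induced}, it is quasi-homogeneous of degree $s+11=n$. By Lemmas
\ref{L:Induced}, \ref{L:Seven} and \ref{L:Cover}, it admits a homogeneous structure of degree $n$ if and
only if an exact cover exists.
\end{proof}

In the terms of \cite{Laby}, it is NP-complete to decide whether a finite $\Laby^{20}$-module annihilated
by $3$ factors through $\Laby^{\oplus20}$. Unless $\mathrm P=\mathrm{NP}$, no test running in polynomial
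time can replace the criterion of Theorem \ref{T:PFT}.

\end{document}
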